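\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\IR}{\mathbb{R}}
\newcommand{\E}{\varepsilon}

\begin{document}

\title{A short proof of the boundedness of extremal solutions to a gradient system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the elliptic system
\[ (G)_{\lambda,\gamma} \quad -\Delta u=\lambda f'(u)g(v), \quad -\Delta v=\gamma f(u)g'(v) \quad \mbox{in } \Omega, \qquad u=v=0 \quad \mbox{on } \partial\Omega. \]
Cowan and Fazly proved that, for general nonlinearities $f$ and $g$ with convex derivatives, its extremal solutions are bounded when $\Omega\subset\IR^N$ is convex and $N\le 3$. We give a short proof of this theorem, based on testing the stability inequality with $f'(u)$ and $g'(v)$ multiplied by the common cutoff $\min\{u+v,1\}$. The proof uses neither moving planes nor a bootstrap, and it does not require $\Omega$ to be convex.
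\end{abstract}

\maketitle

\section{Introduction}

This note concerns the gradient system
\[
(G)_{\lambda,\gamma}\qquad \left\{ \begin{array}{rcll}
-\Delta u &=& \lambda f'(u)g(v) & \quad \mbox{in } \Omega,\\
-\Delta v &=& \gamma f(u)g'(v) & \quad \mbox{in } \Omega,\\
u\ =\ v &=& 0 & \quad \mbox{on } \partial\Omega,
\end{array}\right.
\]
where $\Omega\subset\IR^N$ is a bounded smooth domain and $\lambda,\gamma>0$. Throughout, $f'(0)>0$, $g'(0)>0$, and both nonlinearities satisfy the condition
\[ (R)\quad \mbox{$f$ is a smooth, increasing, convex function on $[0,\infty)$, $\ f(0)=1$, and $f(t)/t\to\infty$ as $t\to\infty$.} \]

The model for this system is the Dirichlet problem for $-\Delta u=\lambda f(u)$. Its minimal solutions increase with $\lambda$ up to a critical parameter, and their limit $u^*$ is the extremal solution. Under (R), the function $u^*$ is known to be bounded in the following cases:
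\begin{itemize}
\item $N\le 3$ (Nedev \cite{Nedev});
\item $N\le 9$ and $\Omega$ is a ball (Cabr\'e and Capella \cite{CC});
\item $N=4$ (Cabr\'e \cite{Cabre} for convex domains, Villegas \cite{V} in general);
\item $N\le 9$ (Cabr\'e, Figalli, Ros-Oton and Serra \cite{CFRS}).
\end{itemize}

Extremal solutions of systems were introduced by Montenegro \cite{Mont}, and we use the notation of \cite{CF}. Let $\mathcal U$ be the set of $(\lambda,\gamma)\in(0,\infty)^2$ for which $(G)_{\lambda,\gamma}$ has a nonnegative smooth solution, and let $\Upsilon:=\partial\mathcal U\cap(0,\infty)^2$. Fix $(\lambda^*,\gamma^*)\in\Upsilon$ and put
\[ \sigma:=\gamma^*/\lambda^*,\qquad \Gamma_\sigma:=\{(\lambda,\sigma\lambda):\ \lambda^*/2<\lambda<\lambda^*\}. \]
The right-hand sides of the system are positive and nondecreasing in $u$ and $v$. Monotone iteration from $(0,0)$ therefore gives, at each point of $\Gamma_\sigma$, a minimal nonnegative solution $(u_\lambda,v_\lambda)$. It is smooth on $\overline\Omega$, and both components are nondecreasing in $\lambda$. The extremal solution associated with $(\lambda^*,\gamma^*)$ is the pointwise limit
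\[ (u^*,v^*):=\lim_{\lambda\nearrow\lambda^*}(u_\lambda,v_\lambda). \]

The main theorem of Cowan and Fazly \cite[Theorem 2.1]{CF} states that $(u^*,v^*)$ is bounded if $N\le3$, $\Omega$ is convex, $f'$ and $g'$ are convex, and $f'',g''\to\infty$. In the spirit of \cite{Nedev}, they test the stability inequality with $f'(u)-f'(0)$ and $g'(v)-g'(0)$. The subtracted constants create error terms, which they control by introducing auxiliary primitives and splitting $\Omega$ according to the sizes of $u$ and $v$. A moving plane estimate near $\partial\Omega$ then yields $f'(u^*)g'(v^*)\in L^2(\Omega)$, and three rounds of bootstrap complete their proof. Later Costa, de Souza and Montenegro \cite{CSM} adapted the method of \cite{Cabre} to a much wider class of gradient systems, again on convex domains in dimensions two and three. Fazly \cite{Faz} obtained a nonlocal counterpart, also on convex domains.

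We keep from \cite{CF} the idea that the mixed term of the stability inequality should bound $f'(u)g'(v)$ in $L^2$. The difference is that we make $f'(u)$ and $g'(v)$ vanish on $\partial\Omega$ by multiplying both by $\min\{u+v,1\}$. The diagonal terms then cancel, and the only error is supported in $\{u+v<1\}$, where both components are bounded. Cutoffs that depend on the solution were used by Cabr\'e \cite{Cabre} in the scalar case, there as multipliers of $|\nabla u|$.

The stability inequality that we need is the one in \cite[Lemma 1.1]{CF}; see also \cite{FG}. We prove it directly by comparing two minimal solutions, a variant of the differentiation in $\lambda$ used in \cite{Faz}. All integrals are over $\Omega$ unless another set is indicated.

\begin{lemma}\label{stab}
Suppose that $f'$ and $g'$ are convex. Let $(u,v)$ be the minimal solution at $(\lambda,\gamma)\in\Gamma_\sigma$. Then, for all $\phi,\psi\in H_0^1(\Omega)$,
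\begin{equation}\label{gra}
\int f''(u)g(v)\phi^2+\int f(u)g''(v)\psi^2+2\int f'(u)g'(v)\phi\psi\le\frac1\lambda\int|\nabla\phi|^2+\frac1\gamma\int|\nabla\psi|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Choose $\mu\in(\lambda,\lambda^*)$ and set $\zeta:=u_\mu-u\ge0$ and $\chi:=v_\mu-v\ge0$. Since $f'$ and $g$ are convex,
\[ f'(u_\mu)g(v_\mu)\ge\big(f'(u)+f''(u)\zeta\big)\big(g(v)+g'(v)\chi\big), \]
and similarly for $f(u_\mu)g'(v_\mu)$. Subtracting the equations and using $\mu>\lambda$, we get
\[ -\frac{\Delta\zeta}{\lambda}>f''(u)g(v)\zeta+f'(u)g'(v)\chi,\qquad -\frac{\Delta\chi}{\gamma}>f(u)g''(v)\chi+f'(u)g'(v)\zeta . \]
In particular $\zeta,\chi>0$ in $\Omega$, by the maximum principle. By density we may take $\phi,\psi\in C_c^\infty(\Omega)$. Multiply the two inequalities by $\phi^2/\zeta$ and $\psi^2/\chi$ respectively, add them and integrate. Then \eqref{gra} follows from $\frac\chi\zeta\phi^2+\frac\zeta\chi\psi^2\ge2\phi\psi$ and from Picone's inequality
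\[ \int\frac{-\Delta\zeta}{\zeta}\,\phi^2=\int|\nabla\phi|^2-\int\Big|\nabla\phi-\frac\phi\zeta\nabla\zeta\Big|^2\le\int|\nabla\phi|^2, \]
together with its analog for $\chi$ and $\psi$.
\end{proof}

In Section 2 we prove the theorem of Cowan and Fazly on an arbitrary bounded smooth domain. The other results of \cite{CF}, on balls, on a second system and on power nonlinearities, are not treated here.

\section{General nonlinearities}

The following is \cite[Theorem 2.1]{CF} without the assumption that $\Omega$ is convex.

\begin{thm}\label{main}
Let $\Omega\subset\IR^N$ be a bounded smooth domain with $N\le3$. Let $f$ and $g$ satisfy (R) and $f'(0),g'(0)>0$. Suppose that $f'$ and $g'$ are convex and that
\begin{equation}\label{growth}
\lim_{t\to\infty}f''(t)=\lim_{t\to\infty}g''(t)=\infty .
\end{equation}
Then for every $(\lambda^*,\gamma^*)\in\Upsilon$ the extremal solution of $(G)_{\lambda^*,\gamma^*}$ is bounded.
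\end{thm}

From now on $(u,v)$ is the minimal solution at a point $(\lambda,\gamma)\in\Gamma_\sigma$, constants are independent of that point, and
\[ w:=u+v,\qquad V:=f'(u)g'(v). \]
We record two pointwise bounds. By convexity $f(t)\le1+tf'(t)\le C(1+t)f'(t)$, and likewise for $g$. Adding the two equations gives
\begin{equation}\label{lap}
0\le-\Delta w=\Big(\lambda\frac{g(v)}{g'(v)}+\gamma\frac{f(u)}{f'(u)}\Big)V\le C(1+w)V .
\end{equation}
By \eqref{growth}, the functions $(1+t)/f'(t)$ and $(1+t)/g'(t)$ are bounded on $[0,\infty)$ and tend to $0$ at infinity. Hence the quotient
\[ \frac{1+w}{V}\le\frac{1+u}{f'(u)}\cdot\frac{1+v}{g'(v)} \]
is bounded, and it is uniformly small where $w$ is large. Thus
\begin{equation}\label{small}
1+w\le CV,\qquad\mbox{and}\qquad 1+w\le\E V+C_\E\quad\mbox{for every }\E>0 .
\end{equation}

The key estimate holds in every dimension.

\begin{lemma}\label{L2}
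Let $N\ge1$ and let $f$ and $g$ be as in Theorem \ref{main}. Then $\int V^2\le C$.
\end{lemma}

\begin{proof}
Put $A:=f'(u)$, $B:=g'(v)$ and $\eta:=\min\{w,1\}$. The functions $\eta$, $A\eta$ and $B\eta$ are Lipschitz and vanish on $\partial\Omega$. Since $f'''\ge0$,
\[ -\Delta A=\lambda f''(u)g(v)A-f'''(u)|\nabla u|^2\le\lambda f''(u)g(v)A . \]
Therefore
\[ \int|\nabla(A\eta)|^2=\int\nabla A\cdot\nabla(A\eta^2)+\int A^2|\nabla\eta|^2\le\lambda\int f''(u)g(v)(A\eta)^2+\int A^2|\nabla\eta|^2 . \]
In the same way,
\[ \int|\nabla(B\eta)|^2\le\gamma\int f(u)g''(v)(B\eta)^2+\int B^2|\nabla\eta|^2 . \]
Take $\phi=A\eta$ and $\psi=B\eta$ in \eqref{gra}. The terms containing $f''$ and $g''$ cancel, and we are left with
\begin{equation}\label{key}
2\int V^2\eta^2\le\int\Big(\frac{A^2}{\lambda}+\frac{B^2}{\gamma}\Big)|\nabla\eta|^2 .
\end{equation}
On $\{w\ge1\}$ we have $\eta=1$ and $\nabla\eta=0$ a.e. On $\{w<1\}$ we have $A\le f'(1)$ and $B\le g'(1)$, so $V$ is bounded there as well. Hence \eqref{key} gives $\int V^2\le C+C\int|\nabla\eta|^2$. By \eqref{lap},
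\[ \int|\nabla\eta|^2=\int\nabla\eta\cdot\nabla w=\int\eta\,(-\Delta w)\le C\int(1+w)V . \]
Combining these two estimates with \eqref{small}, we obtain
\[ \int V^2\le C+C\E\int V^2+CC_\E\int V , \]
where $C$ does not depend on $\E$. Choose $\E=1/(2C)$ and use $\int V\le|\Omega|^{1/2}\big(\int V^2\big)^{1/2}$ to conclude.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{main}.}
Let $M:=\max_{\overline\Omega}w$, which is finite because $(u,v)$ is smooth. By \eqref{lap} and \eqref{small},
\[ 0\le-\Delta w\le C(1+w)^{3/4}(1+w)^{1/4}V\le C(1+M)^{3/4}V^{5/4}. \]
For $p>\max\{1,N/2\}$, every $w\in C^2(\overline\Omega)$ vanishing on $\partial\Omega$ satisfies $\|w\|_{L^\infty}\le C\|\Delta w\|_{L^p}$, by \cite[Lemma 9.17]{GT} and the Sobolev imbedding. Since $N\le3$ we may take $p=8/5$, and Lemma \ref{L2} gives
\[ M\le C(1+M)^{3/4}\Big(\int V^2\Big)^{5/8}\le C(1+M)^{3/4}. \]
So $M$ is bounded uniformly on $\Gamma_\sigma$. Letting $\lambda\nearrow\lambda^*$ shows that $u^*$ and $v^*$ are bounded.
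\hfill$\Box$

\begin{remark}
Hypothesis \eqref{growth} can also be dropped. It was used only for \eqref{small}. Without it, $f''$ and $g''$ are still nondecreasing and, by (R), eventually positive. So $(1+t)/f'(t)$ and $(1+t)/g'(t)$ remain bounded, which gives the first half of \eqref{small}. For the second half, write
\[ \frac{1+w}{V}\le\frac{1+u}{f'(u)}\cdot\frac1{g'(v)}+\frac{1+v}{g'(v)}\cdot\frac1{f'(u)} . \]
By symmetry it suffices to show that the first term is uniformly small where $w$ is large. This is clear if $f''\to\infty$. Otherwise $f''$ has a finite positive limit, so $f(t)/f'(t)\ge c(1+t)$ for some $c>0$. For a large constant $K\ge1$ we then have, on the set $\{u>Kv\}$,
\[ -\Delta(u-Kv)=\lambda V\Big(\frac{g(v)}{g'(v)}-K\sigma\frac{f(u)}{f'(u)}\Big)\le\lambda V\big(C(1+v)-cK\sigma(1+u)\big)\le0 . \]
By the maximum principle this set is empty. Thus $v\ge w/(K+1)$, and the factor $1/g'(v)$ is small where $w$ is large.
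\end{remark}

\begin{thebibliography}{99}

\bibitem{Cabre} X. Cabr\'e, \emph{Regularity of minimizers of semilinear elliptic problems up to dimension 4}, Comm. Pure Appl. Math. 63 (2010), 1362--1380.

\bibitem{CC} X. Cabr\'e and A. Capella, \emph{Regularity of radial minimizers and extremal solutions of semilinear elliptic equations}, J. Funct. Anal. 238 (2006), 709--733.

\bibitem{CFRS} X. Cabr\'e, A. Figalli, X. Ros-Oton and J. Serra, \emph{Stable solutions to semilinear elliptic equations are smooth up to dimension 9}, Acta Math. 224 (2020), 187--252.

\bibitem{CSM} F. Costa, G. F. de Souza and M. Montenegro, \emph{Extremal solutions for a broad spectrum of nonlinear elliptic systems}, arXiv:2001.07235.

\bibitem{CF} C. Cowan and M. Fazly, \emph{Regularity of the extremal solutions associated to elliptic systems}, arXiv:1206.2629.

\bibitem{Faz} M. Fazly, \emph{Regularity of extremal solutions of nonlocal elliptic systems}, arXiv:1902.04640.

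\bibitem{FG} M. Fazly and N. Ghoussoub, \emph{De Giorgi type results for elliptic systems}, Calc. Var. Partial Differential Equations 47 (2013), 809--823.

\bibitem{GT} D. Gilbarg and N. S. Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, 2nd ed., Springer, Berlin, 1983.

\bibitem{Mont} M. Montenegro, \emph{Minimal solutions for a class of elliptic systems}, Bull. London Math. Soc. 37 (2005), 405--416.

\bibitem{Nedev} G. Nedev, \emph{Regularity of the extremal solution of semilinear elliptic equations}, C. R. Acad. Sci. Paris S\'er. I Math. 330 (2000), 997--1002.

\bibitem{V} S. Villegas, \emph{Boundedness of extremal solutions in dimension 4}, Adv. Math. 235 (2013), 126--133.

\end{thebibliography}

\end{document}
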